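\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\SEXP}{\#\mathsf{EXP}}
\newcommand{\SP}{\#\mathsf{P}_1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tiling Characterizations of Exponential Counting Classes:\\ A Proof of a Conjecture of Pak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formula of Kasteleyn, Temperley and Fisher counts the domino tilings of an $N\times N$ square in time polynomial in $N$. In his 2018 ICM survey, Pak conjectured that for some fixed finite set of polyominoes the same counting problem is $\SEXP$-complete, and explained why parsimonious reductions cannot show this. We prove the conjecture in an exact form. For every Turing machine with integer weights there are a finite set of simply connected polyominoes and constants $D,a,b$ such that the $Dn\times Dn$ square has exactly $a^{n^2}b^{n(n-1)}+f(n)$ tilings, where $f(n)$ is the total weight of the accepting computations on input $n$ that fit into time and space $n$.

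Completeness persists when rotations and reflections are allowed. It also holds for a set of only three tiles, if one of them may be disconnected. The proofs start from the weight-preserving encoding of computations behind the weighted Fagin theorem of Badia, Droste, Noguera and Paul, which we apply over the ring of integers.
\end{abstract}

\section{Introduction}

Fix a finite set $T$ of polyominoes, and let $t_T(N)$ be the number of ways to tile the $N\times N$ square by translates of members of $T$. For the two dominoes, this sequence has a classical product formula~\cite{Kas,TF}. Following Wilf~\cite{Wilf}, one may ask whether every sequence $t_T$ has a formula at least in the weak sense of an algorithm that runs in time polynomial in $N$. The problem lies in Valiant's class $\SP$ when $N$ is written in unary~\cite{Val79}, and in $\SEXP$ when $N$ is written in binary. Pak conjectured that the second bound is attained~\cite[Conjecture~1.7]{Pak}: \emph{there is a finite set of tiles $T$ for which counting the tilings of the square is $\SEXP$-complete.}

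Tilings have long been used to encode computations~\cite{vEB}, but these encodings tell the tiles where the boundary is, by a special boundary colour or a prescribed corner tile. A bare square gives no such information. A flat side that fits against the boundary also fits against another flat side, so every tiled square can be reused inside larger ones. This obstruction is real. By a theorem of Lam, Miller and Pak (see~\cite[Theorem~1.9]{Pak}), for every fixed $T$ one can decide in time polynomial in $\log N$ whether $t_T(N)>0$. Hence the tilings cannot be in bijection with the accepting computations of a hard machine. Pak gives this as the reason why the conjecture is open.

Weighted computation offers a way around the obstruction. Badia, Droste, Noguera and Paul~\cite{BDNP} extended Fagin's theorem~\cite{Fagin} to Turing machines with weights in an arbitrary semiring. Their key idea is to match computations with tableaux one to one, and to recover the weight of a computation as a product of local factors. No property of the weights is needed beyond the semiring laws, so the weights may be negative. With negative weights, two flat sides that meet in the interior can be made to contribute zero. We then show that a system with integer weights can be added, without any interaction, to a trivial system with large positive weights. The sum has positive weights and is realized by ordinary tiles.

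\medskip
\noindent{\bf Our contribution.} We prove Pak's conjecture and several stronger statements.
\begin{itemize}
\item The clocked behaviour of any Turing machine with integer weights is exactly the difference between a tiling sequence and a closed formula. The tiles are simply connected polyominoes (Theorem~\ref{thm:poly}(i)).
\item A similar identity holds when the tiles may be rotated and reflected (Theorem~\ref{thm:poly}(ii)).
\item Three tiles suffice: a square with holes, the plus-shaped pentomino, and a disconnected union of such pentominoes (Theorem~\ref{thm:three}).
\item In each setting, a fixed tile set has a counting problem that is $\SEXP$-complete in binary and $\SP$-complete in unary. The reduction makes one query and returns a block of binary digits of the answer (Corollary~\ref{cor:pak}).
\item One tiling sequence characterizes exponential time weighted over $\Z$, and its parity is $\oplus\mathsf{EXP}$-complete (Corollary~\ref{cor:capture}).
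\end{itemize}

\medskip
\noindent{\bf Related work.} When the region is part of the input, counting tilings is $\#\mathsf P$-complete for fixed tile sets~\cite{MR,PY}. When the tile set is the input, it is undecidable whether some rectangle can be tiled~\cite{Yang}. The result closest to our setting is that of Gottesman and Irani~\cite{GI}: for a fixed set of Wang tiles with prescribed corner tiles, tileability of the $N\times N$ square is $\mathsf{NEXP}$-complete. For other objects, Beame, Van den Broeck, Gribkoff and Suciu~\cite{Beame} obtained $\SP$-hardness of first-order model counting, and Garrabrant and Pak~\cite{GP} simulated two-stack automata modulo~$2$ by pattern-avoiding permutations. We know of no earlier proof of Pak's conjecture.

Several of our ingredients are borrowed. Theorem~\ref{thm:wang} combines the weighted tableau of~\cite{BDNP} with a binary counter as in~\cite{GI}. Weighted Wang systems are essentially the weighted picture automata studied in~\cite{Fichtner}. Proposition~\ref{pro:signs} is a two-dimensional version of Turakainen's conversion of real-weighted automata into stochastic ones~\cite{Tur}, and it can be viewed as a holographic change of basis~\cite{Val08}. Golomb~\cite{Golomb} encoded edge colours by bumps and dents. Encoding a choice among many tiles by the position of one tile is familiar from~\cite{Oll,GT}. The new points are the cancellation of flat contacts, the exact counts that result, and their realization with symmetries and with three tiles.

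\section{Weighted Turing machines and tilings}

We use the machine model of~\cite{Damm,BDNP}, with a tape whose cells are numbered $1,2,\dots$.

\begin{Def}[Weighted Turing machines]
Let $\Sr$ be a commutative semiring. A \emph{machine over $\Sr$} is a tuple $\M=\langle Q,\Gamma,\Delta,\nu,q_0,F\rangle$. Here $Q$ is a finite set of states, $q_0\in Q$ is the initial state, and $F\subseteq Q$ is the set of accepting states. The finite alphabet $\Gamma$ contains $0$, $1$ and the blank $\sqcup$. The set of transitions is $\Delta\subseteq (Q\setminus F)\times\Gamma\times Q\times\Gamma\times\{-1,0,1\}$, and $\nu\colon\Delta\to\Sr$ gives their weights.
\end{Def}

A computation starts in state $q_0$ with the head on cell $1$, and the head cannot leave the tape. The computation is \emph{accepting} if it ends in $F$. Its \emph{weight} is the product of the weights of its transitions. If there are finitely many computations on $x$, then $\|\M\|(x)$ is the sum of the weights of the accepting ones. We write $\bin(n)$ for the binary expansion of $n$, least significant digit first.

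\begin{Def}[Clocked behaviour]
For $n\ge1$, let $f_\M(n)$ be the sum of the weights of those accepting computations of $\M$ on $\bin(n)$ that take at most $n$ steps and stay within the first $n$ cells.
\end{Def}

\begin{Def}[Tilings]
A \emph{tile} is a nonempty finite set of cells of $\Z^2$. It is a \emph{polyomino} if it is connected through edges, and it is \emph{simply connected} if its cells form a topological disc. Let $\Omega$ be the group of the eight symmetries of the square, let $G$ be a subgroup of $\Omega$, and let $T$ be a finite set of tiles. Then $t_T^G(N)$ is the number of partitions of $\{0,\dots,N-1\}^2$ into translates of sets $g(\tau)$ with $g\in G$ and $\tau\in T$. We omit $G$ when it is trivial.
\end{Def}

\begin{Exm}\label{exm:one}
If $T$ consists of one tile, then $t_T(N)\le1$. Indeed, the lexicographically first uncovered cell must always be covered by the first cell of a translate.
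\end{Exm}

\section{Some counting complexity classes}

\begin{Def}
The class $\mathsf{NEXP}[\Sr]$ consists of the functions $\|\M\|\colon\{0,1\}^*\to\Sr$ such that every computation of $\M$ on $x$ has at most $2^{p(|x|)}$ steps, for some polynomial $p$. The class $\mathsf{NP}_1[\Sr]$ is defined in the same way for inputs in $\{1\}^*$ and polynomial time.
\end{Def}

Thus $\mathsf{NP}_1[\Sr]$ is the unary part of the class $\mathsf{NP}[\Sr]$ of~\cite{BDNP}.

\begin{Exm}
We have $\mathsf{NEXP}[\N]=\SEXP$ and $\mathsf{NP}_1[\N]=\SP$. The classes $\mathsf{NEXP}[\Z]$ and $\mathsf{NP}_1[\Z]$ consist of the differences of two such functions. The class $\oplus\mathsf{EXP}$ consists of the languages $\{x : f(x)\text{ is odd}\}$ with $f\in\SEXP$.
\end{Exm}

Values of $\SEXP$ functions have exponentially many digits, so the notion of reduction needs some care. We use a very restrictive one.

\begin{Def}[Completeness]\label{def:complete}
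A function $t\colon\N\to\N$ is \emph{$\SEXP$-complete} if it lies in $\SEXP$ for binary arguments, and for every $f\in\SEXP$ there are polynomial-time computable maps $N,j,k$ with values written in binary such that
\[
f(x)=\bigl\lfloor t(N(x))/2^{j(x)}\bigr\rfloor \bmod 2^{k(x)}\qquad\text{for all }x.
\]
We define \emph{$\SP$-completeness} in the same way, with all arguments and the values of $N,j,k$ written in unary.
\end{Def}

In words, $f(x)$ is a block of consecutive binary digits of a single value of $t$. The following standard fact provides the machine that we shall simulate.

\begin{Lem}\label{lem:univ}
There is a machine $\U$ over $\Z$, with all weights in $\{1,-1\}$, such that:
\begin{itemize}
\item[(i)] every $f\in\mathsf{NEXP}[\Z]$ satisfies $f(x)=f_\U(n(x))$ for a polynomial-time computable map $n$ whose values are positive, even, and written in binary;
\item[(ii)] the same holds for every $f\in\mathsf{NP}_1[\Z]$, with the values of $n$ written in unary.
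\end{itemize}
\end{Lem}

\section{Weighted Wang systems}

We consider the $n\times n$ grid of cells, which has $2n(n-1)$ inner edges and $4n$ outer edges. The sides of a cell are always listed in the order left, right, bottom, top. Our first model can detect the boundary.

\begin{Def}[Wang systems]
A \emph{Wang system} over $\Sr$ consists of disjoint finite sets $K_h$ and $K_v$, a further \emph{border colour} $\partial$, and a function
$w\colon (K_h\cup\{\partial\})^2\times(K_v\cup\{\partial\})^2\to\Sr$.
A colouring of the edges of the grid is \emph{proper} if the outer edges have colour $\partial$, the inner vertical edges have colours in $K_h$, and the inner horizontal edges have colours in $K_v$. Its weight is the product over all cells of the value of $w$ on the four sides of the cell. We write $Z_w(n)$ for the sum of the weights of the proper colourings.
\end{Def}

Our second model cannot detect the boundary, because the outside behaves like an ordinary neighbour.

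\begin{Def}[Interfaces]
An \emph{interface} is a finite set $C$ of colours, with a distinguished colour $o$ and a symmetric function $\mu\colon C^2\to\{0,1\}$. For $V\colon C^4\to\Z$, we assign a quadruple $c_v\in C^4$ to each cell $v$ and put
\[
Y_V(n)=\sum_{(c_v)}\ \prod_v V(c_v)\prod_{\text{inner edges}}\mu(c,c')\prod_{\text{outer edges}}\mu(c,o),
\]
where $c$ and $c'$ are the colours that the incident cells put on the edge.
\end{Def}

\begin{Exm}[The key interface]\label{exm:key}
Let $L$ be a finite set of \emph{labels}. The colours are $o$ and the triples $(x,s,h)\in L\times\{+,-\}^2$. We call $s$ the \emph{sign} and $h$ the \emph{handedness}. Put $\mu(o,o)=1$ and $\mu((x,s,h),(x,-s,h))=1$, and let $\mu$ vanish elsewhere. We write $x$ for $(x,+,+)$ and $\bar x$ for $(x,-,+)$. The \emph{mirror image} $c^*$ of a colour $c$ has the opposite handedness, and $o^*=o$.
\end{Exm}

\begin{Exm}[The packing interface]\label{exm:pack}
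For any $C$ and $o\in C$, put $\mu(c,c')=1$ exactly when $c=c'$ or $o\in\{c,c'\}$.
\end{Exm}

For $x,y\in\Z^C$, let $\ip xy=\sum_{c,c'}\mu(c,c')x(c)y(c')$, and let $\e_c$ be the unit vector of the colour $c$. Suppose that $V=\sum_{j}\alpha_j\,x_{j,1}\otimes x_{j,2}\otimes x_{j,3}\otimes x_{j,4}$. Choosing a term $j(v)$ at each cell and summing over the colours edge by edge gives
\begin{equation}\label{eq:expand}
Y_V(n)=\sum_{(j(v))}\ \prod_v\alpha_{j(v)}\prod_{\text{inner edges}}\ip{x}{x'}\prod_{\text{outer edges}}\ip{x}{\e_o},
\end{equation}
where $x$ and $x'$ are the vectors that the chosen terms put on the edge.

\begin{Def}[Codings]\label{def:coding}
Let $w$ be a Wang system over $\Z$, and let $K=K_h\cup K_v\cup\{\partial\}$. A \emph{coding} of $w$ in an interface consists of an integer $\kappa$, a vector $u\in\Z^C$ with positive entries, and vectors $\ell_k,r_k\in\Z^C$ for $k\in K$, such that for all $k,k'\in K$:
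\begin{itemize}
\item[(C1)] $\ip{\ell_k}{u}=\ip{r_k}{u}=0$;
\item[(C2)] $\ip{r_k}{\ell_{k'}}$ is $1$ if $k=k'\ne\partial$, and $0$ otherwise;
\item[(C3)] $\ip{\ell_k}{\e_o}$ and $\ip{r_k}{\e_o}$ are $\kappa$ if $k=\partial$, and $0$ otherwise.
\end{itemize}
We then put $\widehat w=\sum w(k_1,k_2,k_3,k_4)\,\ell_{k_1}\otimes r_{k_2}\otimes\ell_{k_3}\otimes r_{k_4}$.
\end{Def}

\section{Tiling characterizations of complexity classes}

We now state the results and indicate the ideas. Full proofs are in the appendix. The first step is the weighted Fagin theorem, specialized to grids.

\begin{Thm}[Weighted Fagin theorem for Wang systems]\label{thm:wang}
For every machine $\M$ over a commutative semiring $\Sr$, there is a Wang system $w$ over $\Sr$ with $Z_w(n)=f_\M(n)$ for all $n\ge1$.
\end{Thm}

The second step removes both the negative weights and the ability to detect the boundary.

\begin{Pro}[Removal of signs]\label{pro:signs}
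Fix a coding of a Wang system $w$ over $\Z$, and an integer $a>\max|\widehat w|$. Then $V=a\,u^{\otimes4}+\widehat w$ has positive integer values, and for all $n\ge1$,
\[
Y_V(n)=a^{n^2}\,\ip uu^{2n(n-1)}\,\ip u{\e_o}^{4n}+\kappa^{4n}Z_w(n).
\]
\end{Pro}

The essential requirement is that $\ip{r_\partial}{\ell_\partial}=0$, although both vectors pair nontrivially with $\e_o$. In the key interface it is met by
\[
r_\partial=\e_o-\e_y,\qquad \ell_\partial=\e_o+\e_{\bar y}-2\e_z .
\]
At the boundary only the flat colour $o$ is available, and it contributes $1$. In the interior, the contact of two flat sides is cancelled by the contact of $y$ with $\bar y$. Both vectors have sum zero, so they are orthogonal to the all-ones vector $u$. Turning colours into shapes gives our main theorem.

\begin{Thm}[Exact simulation by polyominoes]\label{thm:poly}
Let $\M$ be a machine over $\Z$. For every sufficiently large integer $a$, there are positive integers $D,b$ and finite sets $T,T'$ of simply connected polyominoes such that, for all $n\ge1$:
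\begin{itemize}
\item[(i)] $t_T(Dn)=a^{n^2}b^{n(n-1)}+f_\M(n)$;
\item[(ii)] $t^G_{T'}(Dn)=(|G|\,a)^{n^2}b^{n(n-1)}+|G|\,16^n f_\M(n)$ for every subgroup $G$ of $\Omega$.
\end{itemize}
Squares whose side is not a multiple of $D$ have no tilings.
\end{Thm}

For (ii), the coding is chosen so that cells of different orientations are orthogonal as well. Each element of $G$ then contributes its own copy of the computation.

\begin{Exm}
Let $\M$ test primality by trial division. For all large $n$, the number of tilings in (i) is $a^{n^2}b^{n(n-1)}+1$ if $n$ is prime, and $a^{n^2}b^{n(n-1)}$ otherwise.
\end{Exm}

The packing interface leads to a very small tile set. Let $\Pi=\{(0,0),(\pm1,0),(0,\pm1)\}$ be the \emph{plus} pentomino.

\begin{Thm}[Three tiles]\label{thm:three}
Let $\M$ be a machine over $\Z$. For every sufficiently large integer $a$, there are positive integers $D,b,c$ and a set $T''=\{\Phi,\Pi,\Xi\}$ such that, for all even $n\ge2$,
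\[
t_{T''}\bigl(D(n/2+1)\bigr)=a^{n^2}b^{n(n-1)}c^{\,n}+f_\M(n).
\]
Here $\Phi$ is a polyomino obtained from a square by cutting out plus-shaped holes, and $\Xi$ is a disconnected union of pluses.
\end{Thm}

The copies of $\Phi$ are forced to form a grid. A tiling is then determined by a packing of copies of $\Xi$ into the holes, and these packings are the independent sets of a periodic graph that we can prescribe.

Applying both theorems to the machine $\U$ settles the conjecture.

\begin{Cor}[Pak's conjecture]\label{cor:pak}
Each of the following functions is $\SEXP$-complete and $\SP$-complete:
\begin{itemize}
\item[(1)] $t_T$, for a fixed finite set $T$ of simply connected polyominoes;
\item[(2)] $t^G_{T'}$, for a fixed finite set $T'$ of simply connected polyominoes and every subgroup $G$ of $\Omega$;
\item[(3)] $t_{T''}$, for a fixed set $T''$ of three tiles.
\end{itemize}
In (1) and (3) one can take $j=0$ in Definition~\ref{def:complete}.
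\end{Cor}

\begin{Cor}\label{cor:capture}
For the set $T$ of Corollary~\ref{cor:pak} and its constants $D,a,b$, we have:
\begin{itemize}
\item[(1)] A function $f$ lies in $\mathsf{NEXP}[\Z]$ if and only if there is a polynomial-time computable map $x\mapsto n\ge1$, with values in binary, such that $f(x)=t_T(Dn)-a^{n^2}b^{n(n-1)}$. The same holds for $\mathsf{NP}_1[\Z]$, with values in unary.
\item[(2)] Deciding whether $t_T(N)$ is odd, for $N$ in binary, is $\oplus\mathsf{EXP}$-complete under polynomial-time many-one reductions.
\item[(3)] The function $t_T(N)$ is computable in time polynomial in $N$ if and only if every function in $\SP$ is computable in polynomial time.
\end{itemize}
\end{Cor}

\begin{Rmk}
The additive term in Corollary~\ref{cor:capture}(1) cannot be dropped for any set of polyominoes. Otherwise the characteristic function of every language in $\mathsf{EXP}$ would have the form $t_T(N(x))$, and the Lam--Miller--Pak theorem would give $\mathsf P=\mathsf{EXP}$.
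\end{Rmk}

\section{Conclusions and further work}

We have proved Pak's conjecture by showing that, up to a closed formula, the tilings of a square count the weighted computations of an arbitrary machine. The correspondence between computations and tilings that one would first try does not exist. It is replaced by a correspondence with signed tableaux, which is available because the weighted Fagin theorem holds over every semiring.

Some questions remain. By Example~\ref{exm:one} and Theorem~\ref{thm:three}, the least number of tiles for which counting translational tilings is $\SEXP$-complete is two or three, and we do not know which. Our three tiles include a disconnected one, and we have not tried to minimize the number of connected tiles. It is also open whether the tiles can all be rectangles, since our construction relies on keys and holes to keep them aligned.

\appendix
\section{Appendix}

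This section contains the proofs, in the order of the statements.

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Let $\langle y\rangle$ be a self-delimiting code of a word $y$, of length $O(|y|+1)$. On an input $0\,\langle e\rangle\langle x\rangle\,0^j1$, the machine $\U$ simulates the machine $\M_e$ with code $e$ on $x$. All bookkeeping is deterministic and has weight $1$. At each simulated step, $\U$ opens $|\nu(\theta)|$ branches for each applicable transition $\theta$, and on each of them it makes one move whose weight is the sign of $\nu(\theta)$. The accepting computations of $\U$ therefore have total weight $\|\M_e\|(x)$.

Suppose that the computations of $\M_e$ on $x$ have at most $\tau$ steps. Then those of $\U$ have at most $c_e(\tau+|x|+j+2)^c$ steps, where $c$ is an absolute constant and $c_e$ depends on $e$. This bound is less than $2^j$ for $j=c'_e\lceil\log_2(\tau+|x|+2)\rceil$ and a suitable constant $c'_e$. The input is $\bin(n)$ for an even number $n\ge2^j$. Hence the clock cuts off no computation, and $f_\U(n)=\|\M_e\|(x)$.

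For (i), take $\tau=2^{p(|x|)}$, so that the input has length polynomial in $|x|$. For (ii), let $\M_e$ first convert $x=\bin(m)$ into $1^m$. Then $\tau$ is polynomial in $m$, the input has length $O(\log(m+2))$, and $n$ is polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wang}]
A colour in $K_h$ consists of a \emph{carry} in $\{0,1\}$, a \emph{flag} in $\{0,1\}$, and a \emph{signal} in $\{-\}\cup(Q\times\{\leftarrow,\rightarrow\})$. A colour in $K_v$ consists of a \emph{digit} in $\{0,1,\sqcup\}$, a flag in $\{0,1\}$, and a \emph{content} in $\Gamma\cup(Q\times\Gamma)$. We define $w_0\colon K_h^2\times K_v^2\to\Sr$ to be zero unless the following three rules hold.
\begin{itemize}
\item \emph{Flags.} The top and bottom flags equal the left flag, and the right flag is $0$.
\item \emph{Counter.} If the left carry is $0$, then the top digit equals the bottom digit and the right carry is $0$. If the left carry is $1$, then either the bottom digit is $0$ or $\sqcup$, the top digit is $1$ and the right carry is $0$, or the bottom digit is $1$, the top digit is $0$ and the right carry is $1$.
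\item \emph{Machine.} The contents and signals form a line of the table below, whose last column gives the value of $w_0$.
\end{itemize}
\[
\begin{array}{l|cccc|c}
 &\text{top}&\text{bottom}&\text{left}&\text{right}&w_0\\ \hline
\text{idle}&\alpha&\alpha&-&-&1\\
\theta=(p,\alpha,q,\beta,0)\in\Delta&(p,\alpha)&(q,\beta)&-&-&\nu(\theta)\\
\theta=(p,\alpha,q,\beta,1)\in\Delta&(p,\alpha)&\beta&-&(q,\rightarrow)&\nu(\theta)\\
\theta=(p,\alpha,q,\beta,-1)\in\Delta&(p,\alpha)&\beta&(q,\leftarrow)&-&\nu(\theta)\\
\text{arrival}&\alpha&(q,\alpha)&(q,\rightarrow)&-&1\\
\text{arrival}&\alpha&(q,\alpha)&-&(q,\leftarrow)&1\\
\text{rest, for }q\in F&(q,\alpha)&(q,\alpha)&-&-&1
\end{array}
\]
Here $\alpha,\beta\in\Gamma$ and $p,q\in Q$. Next we specify which colours are \emph{allowed} on each part of the boundary.
\begin{itemize}
\item Left: the carry and the flag are $1$, and the signal is $-$.
\item Right: the signal is $-$.
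\item Bottom: the digit is $\sqcup$, and the content lies in $\Gamma\cup(F\times\Gamma)$.
\item Top: if the digit is $\delta$, then the content is $\delta$ when the flag is $0$, and $(q_0,\delta)$ when the flag is $1$.
\end{itemize}
Let $w(k_1,k_2,k_3,k_4)$ be the sum of the values of $w_0$ over all ways to replace each entry $\partial$ by a colour allowed on that side. Every outer edge belongs to one cell. By distributivity, $Z_w(n)$ is therefore the sum of the products of $w_0$ over all colourings by $K_h\cup K_v$ whose outer edges have allowed colours.

Consider such a colouring that obeys the three rules. Its flags, digits and carries are uniquely determined. The flag of a horizontal edge is $1$ exactly in the first column. The digits on the horizontal line at height $i$ spell $\bin(i)$ followed by blanks, where $\bin(0)$ is empty. Hence the contents of the top line form the initial configuration on $\bin(n)$.

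Now read the rows from top to bottom, and suppose that the upper line of a row is a configuration with exactly one head. A signal other than $-$ can only be produced by a transition in the cell of the head, and the neighbouring cell must receive it by an arrival. All remaining cells are idle. If the state is not accepting, the ways to fill the row thus correspond bijectively to the applicable transitions $\theta$ that keep the head within the $n$ cells. The lower line is the next configuration, and the row has weight $\nu(\theta)$. If the state is accepting, there is exactly one way to fill the row. It repeats the configuration and has weight $1$. Finally, the bottom boundary requires an accepting state. So these colourings are in weight-preserving bijection with the computations counted by $f_\M(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:signs}]
The values of $V$ are at least $a-\max|\widehat w|>0$. Apply~\eqref{eq:expand}, taking as terms $a\,u^{\otimes4}$ and the terms of $\widehat w$. By (C1), an inner edge contributes zero if exactly one of its two cells chooses $a\,u^{\otimes4}$. Since the grid is connected, only two kinds of choices remain.

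If all cells choose $a\,u^{\otimes4}$, we obtain the first summand. Otherwise every cell chooses a term of $\widehat w$, that is, a quadruple of colours from $K$. Each inner edge then pairs some $r_k$ with some $\ell_{k'}$. By (C2) and (C3), the product over the edges is $\kappa^{4n}$ if the quadruples form a proper colouring, and zero otherwise. These choices contribute $Y_{\widehat w}(n)=\kappa^{4n}Z_w(n)$.
\end{proof}

Both geometric constructions use the same alignment argument. A cell $z$ of a tile $\tau$ is a \emph{foot} if $\tau$ contains none of the cells
\begin{equation}\label{eq:foot}
z+(-1,0),\qquad z+(-1,1),\qquad z+(0,-1),\qquad z+(1,-1).
\end{equation}
For $d\ge4$, we call $\tau$ \emph{$d$-square-like} if there is a $d\times d$ square, its \emph{body}, with three properties. The tile contains the four $2\times2$ corner blocks of the body. The lower left cell $z_0$ of the body is the only foot of $\tau$. The tile contains no other cell of $z_0+d\Z^2$.

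\begin{Lem}\label{lem:align}
Suppose that every tile in a tiling of the $N\times N$ square is $d$-square-like or has no foot. Then $d$ divides $N$, and each of the $(N/d)^2$ squares of the $d$-grid is the body of a tile in the tiling.
\end{Lem}

\begin{proof}
Go through the cells $z\in d\Z^2$ of the region, row by row from the bottom, and from left to right in each row. Assume that every earlier such cell is the foot of a square-like tile. None of these earlier tiles contains $z$. Each cell in~\eqref{eq:foot} lies outside the region or in a corner block of an earlier tile. So $z$ is a foot of the tile that covers it, and that tile is square-like with $z$ as the lower left cell of its body. The tile contains the corners of its body, so the body lies in the region. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $w$ be the Wang system of Theorem~\ref{thm:wang}.

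\emph{Step 1: two codings.} Take the key interface $C$ whose labels are $y$, $z$, and three labels $k_1,k_2,k_3$ for each $k\in K_h\cup K_v$. Let $u$ be the all-ones vector. Every colour matches exactly one colour. So $\ip xu$ is the sum of the entries of $x$, and $\ip x{\e_o}=x(o)$. In particular $\ip uu=|C|$ and $\ip u{\e_o}=1$. Put $b=|C|^2$. For $k\ne\partial$, let
\[
r_k=\e_{k_1}-\e_{k_2},\qquad \ell_k=\e_{\bar k_1}-\e_{\bar k_3}.
\]
In the first coding, $\kappa=1$ and
\[
r_\partial=\e_o-\e_y,\qquad \ell_\partial=\e_o+\e_{\bar y}-2\e_z.
\]
In the second coding, $\kappa=2$ and $r_\partial=\ell_\partial=\beta$, where
\[
\beta=2\e_o+(\e_y+\e_{y^*})-(\e_{\bar y}+\e_{\bar y^*})-(\e_z+\e_{z^*}).
\]
All these vectors have sum zero, which is (C1). Their entries at $o$ give (C3). For (C2), we have $\ip{r_k}{\ell_k}=1$ for $k\ne\partial$, and vectors with different indices share no label and do not both involve $o$. Finally, $\ip{r_\partial}{\ell_\partial}$ is $1-1=0$ in the first coding and $4-2-2=0$ in the second.

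Let $a$ be large enough for both codings, and let $V$ and $V'$ be the resulting positive functions. By Proposition~\ref{pro:signs},
\begin{equation}\label{eq:first}
Y_V(n)=a^{n^2}b^{n(n-1)}+f_\M(n).
\end{equation}

\emph{Step 2: symmetrization.} An element $g\in\Omega$ acts on $C^4$ by moving the colour on side $s$ to side $g(s)$, and replacing it by its mirror image if $g$ is a reflection. For a function $X$ on $C^4$, put $(gX)(gc)=X(c)$ and $X^G=\sum_{g\in G}gX$. With $\widehat w$ taken from the second coding,
\[
(V')^G=|G|\,a\,u^{\otimes4}+\sum_{g\in G}g\widehat w .
\]
Expand by~\eqref{eq:expand}. The terms of $g\widehat w$ involve the vectors $r_k,\ell_k$ if $g$ is a rotation, and their mirror images $r_k^*,\ell_k^*$ if $g$ is a reflection. Note that $\beta^*=\beta$. All these vectors are orthogonal to $u$. So again either all cells choose the first term, or none does.

Suppose that two adjacent cells choose terms of $g\widehat w$ and $g'\widehat w$, and that their common edge contributes a nonzero factor. The vector $\beta$ is orthogonal to all the vectors involved, including itself. For $k\ne\partial$, the colours in $r_k$ have sign $+$, those in $\ell_k$ have sign $-$, and all have handedness $+$. Hence the two vectors on the edge are $r_k$ and $\ell_k$, or $r_k^*$ and $\ell_k^*$, for some $k\ne\partial$. In particular $\det g=\det g'$.

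Say that the vector $r_k$ or $r_k^*$ comes from $g\widehat w$. If $k\in K_h$, then $g(\text{right})$ is opposite to $g'(\text{left})$, so $g(\text{right})=g'(\text{right})$. If $k\in K_v$, then likewise $g(\text{top})=g'(\text{top})$. An element of $\Omega$ is determined by its determinant and the image of one side, so $g=g'$.

Thus all cells use the same $g$. Applying $g$ to the whole grid shows that $Y_{g\widehat w}(n)=Y_{\widehat w}(n)=2^{4n}Z_w(n)$. Therefore
\begin{equation}\label{eq:second}
Y_{(V')^G}(n)=(|G|\,a)^{n^2}b^{n(n-1)}+|G|\,16^nf_\M(n).
\end{equation}
It remains to construct, for any $X\colon C^4\to\N$ and every sufficiently large $d$, a set $T_X$ of simply connected polyominoes such that $t^G_{T_X}(2dn)=Y_{X^G}(n)$ for all $G$, with no tilings for other side lengths. Then $T=T_V$, $T'=T_{V'}$ and $D=2d$ prove the theorem, by~\eqref{eq:first} and~\eqref{eq:second}.

\emph{Step 3: the tiles.} For each $c\in C^4$ and each $i\in\{1,\dots,X(c)\}$, form a \emph{block} of four coloured squares arranged $2\times2$. Both halves of side $s$ of the block receive the colour $c_s$. Each of the four internal edges receives a new label $x$, used nowhere else, with the colour $x$ on one side and $\bar x$ on the other.

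Let $\lambda$ be the total number of old and new labels. Number them bijectively by $p(x)\in\{3,\dots,\lambda+2\}$, and let $d\ge2\lambda+6$. We turn each coloured square into a $d\times d$ square of cells and modify its sides. Number the cells along each side clockwise from $1$ to $d$. A side of colour $o$ stays flat. For a side of colour $(x,s,h)$, consider position $p(x)$ if $s=h$, and position $d+1-p(x)$ otherwise. If $s=+$, attach one cell outside this position (a \emph{bump}). If $s=-$, remove the cell at this position (a \emph{dent}). The resulting simply connected polyominoes form $T_X$.

Two adjacent squares number their common side in opposite directions. So the sides fit without gap or overlap exactly when $\mu(c,c')=1$. Rotations carry colours along with their sides, and reflections also change the handedness. This is the action of Step~2.

Every such polyomino, in every orientation, is $d$-square-like. Only the condition on feet needs checking. Apart from the lower left corner, a cell $z$ has both its left and its lower neighbour outside the tile in just four cases. If $z$ is a bump on the left side, or lies just above a dent on the left side, then the tile contains $z+(1,-1)$. If $z$ is a bump on the bottom side, or lies just to the right of a dent on the bottom side, then the tile contains $z+(-1,1)$.

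\emph{Step 4: the count.} Consider a tiling by translates of the sets $g(\tau)$, with $g\in G$ and $\tau\in T_X$. By Lemma~\ref{lem:align}, the $d$-grid consists of bodies of tiles. No further tile fits into the dents. Hence facing sides match, and sides on the boundary are flat.

Each placed tile has a side with a new label. The label and the sign identify $\tau$, and the handedness and the direction of that side identify $g$. The facing tile must be the unique partner of $\tau$ with the same label. It has the same handedness and the opposite direction, so it is placed with the same $g$. Following the four internal edges, we see that the tiles group into images of blocks under elements of $G$.

The bodies of these blocks are $2d\times2d$ squares that partition the region. So the side of the region is $2dn$ for some $n$, and the blocks lie on the $2d$-grid. A tiling is therefore the same as a choice of a triple $(c,i,g)$ for each cell of the $n\times n$ grid, such that the quadruples $gc$ match along inner edges and are flat along outer edges. There are $X^G(c')$ triples with $gc=c'$, so the number of tilings is $Y_{X^G}(n)$.
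\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $w$ be the Wang system of Theorem~\ref{thm:wang}.

\emph{Step 1: a coding.} Take the packing interface whose colours are $o,y_1,y_2,z_1,z_2$, and three colours $k_1,k_2,k_3$ for each $k\in K_h\cup K_v$. Let $u(z_1)=u(z_2)=3$, and let all other entries of $u$ be $1$. Put $\kappa=1$ and
\[
r_k=\e_{k_1}-\e_{k_2},\quad \ell_k=\e_{k_1}-\e_{k_3}\quad(k\ne\partial),\qquad
r_\partial=2\e_{y_1}-\e_{z_1},\quad \ell_\partial=2\e_{y_2}-\e_{z_2}.
\]
Whenever $x(o)=0$, the packing interface gives
\[
\ip x{x'}=\sum_{c\ne o}x(c)x'(c)+x'(o)\sum_{c}x(c).
\]
Conditions (C2) and (C3) follow at once. So does (C1), since $\ip{r_\partial}u=\ip{\ell_\partial}u=(2-3)+1=0$. By Proposition~\ref{pro:signs}, for large $a$ we obtain a positive function $V$ with
\[
Y_V(n)=a^{n^2}b^{n(n-1)}c^{\,n}+f_\M(n),\qquad b=\ip uu^2,\quad c=\ip u{\e_o}^4 .
\]

\emph{Step 2: a periodic graph.} An \emph{option} is a pair $(\gamma,i)$ with $\gamma\in C^4$ and $1\le i\le V(\gamma)$. Then $Y_V(n)$ counts the ways to choose one option per cell so that no two adjacent cells put distinct colours, both different from $o$, on their common edge. Call one option with $\gamma=(o,o,o,o)$ \emph{empty}. It is compatible with everything. Let $I$ be the set of the other options.

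Write $n=2m$ and $J=\{0,1\}^2\times I$. For $v\in\{0,\dots,m-1\}^2$ and $j=(\varepsilon,\iota)\in J$, let the vertex $(v,j)$ stand for the choice of the option $\iota$ in the cell $2v+\varepsilon$. Join two vertices if they are different options in the same cell, or incompatible options in adjacent cells. Then $Y_V(n)$ is the number of independent sets of this graph.

There is a finite set $E$ of triples $(j,j',\delta)$, independent of $m$, with $\delta\in\{(0,0),(1,0),(0,1)\}$, such that the edges are exactly the pairs of vertices $\{(v,j),(v+\delta,j')\}$ with $(j,j',\delta)\in E$. Adjacent cells have different values of $\varepsilon$, so $j\ne j'$ in every such triple.

\emph{Step 3: the tiles.} Choose distinct powers of $10$, named $\xi_1$, $\xi_2$, $t_j$ for $j\in J$, and $p_\eta$ for $\eta\in E$. A linear relation among them with integer coefficients of absolute value at most $9$ must be trivial. Define a set $P\subset\{0,1\}^2\times\Z$ of \emph{pins}. It contains $((0,0),\xi_1)$ and $((1,1),\xi_2)$, and for each $\eta=(j,j',\delta)\in E$ it contains the two pins
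\[
(\delta,\ p_\eta-t_j)\qquad\text{and}\qquad((0,0),\ p_\eta-t_{j'}).
\]
Let $H=\{h+t_j:(\delta,h)\in P,\ j\in J\}$. Let $R\ge10$ be an integer that bounds the absolute values of all elements of $H$ and of all second components of pins. Put $D=20R$ and
\[
\Phi=\{0,\dots,D-1\}^2\setminus\bigcup_{s\in H}\bigl(\Pi+(10R+4s,10R)\bigr),\qquad
\Xi=\bigcup_{(\delta,h)\in P}\bigl(\Pi+D\delta+(4h,0)\bigr).
\]
The holes of $\Phi$ lie in one row, away from its boundary, and they do not touch each other. So $\Phi$ is a polyomino.

The tiles $\Pi$ and $\Xi$ have no foot, as one checks on the five cells of a plus. The tile $\Phi$ is $D$-square-like. Indeed, apart from its lower left corner, a cell $z$ of $\Phi$ has both its left and its lower neighbour outside $\Phi$ only if $z-(1,1)$ is the centre of a hole, and then $z+(-1,1)\in\Phi$. By Lemma~\ref{lem:align}, every tiling of the square of side $D(m+1)$ contains the translates $\Phi+Dv$ for $v\in\{0,\dots,m\}^2$. What remains are the holes, which we index by $(v,s)$ with $s\in H$. A tiling is thus the same as a set of disjoint translates of $\Xi$ inside the holes, with the unused holes filled by $\Pi$.

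\emph{Step 4: the possible positions of $\Xi$.} Suppose that a translate of $\Xi$ lies inside the holes. Each of its pluses then fills one hole. Let the pin $((0,0),\xi_1)$ go to the hole $(v,s)$, and put $t=s-\xi_1$, so that $|t|\le2R$. The plus of any pin $(\delta,h)$ is then centred at
\[
D(v+\delta)+(10R+4(h+t),\,10R).
\]
If this is the centre of the hole $(v',s')$, then $v'=v+\delta$ and $s'=h+t$, because $4|h+t-s'|\le16R<D$. In particular $\xi_1+t$ and $\xi_2+t$ belong to $H$. Hence
\[
t=h_1-\xi_1+t_{j_1}=h_2-\xi_2+t_{j_2}
\]
for some second components $h_1,h_2$ of pins and some $j_1,j_2\in J$. The coefficient of $\xi_1$ in the last expression is nonnegative. Comparing coefficients gives $h_1=\xi_1$, and so $t=t_{j_1}$.

Therefore the translates of $\Xi$ inside the holes are precisely the sets
\[
\Xi(v,j)=\text{the union of the holes }(v+\delta,\,h+t_j)\text{ for }(\delta,h)\in P,
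\]
where all the points $v+\delta$ must lie in $\{0,\dots,m\}^2$. Both $\delta=(0,0)$ and $\delta=(1,1)$ occur, so this means $v\in\{0,\dots,m-1\}^2$. The positions of $\Xi$ thus correspond to the vertices of the graph of Step~2.

\emph{Step 5: overlaps.} If $\eta=(j,j',\delta)\in E$, then $\Xi(v,j)$ and $\Xi(v+\delta,j')$ share the hole $(v+\delta,p_\eta)$. Conversely, suppose that two different positions $\Xi(v_1,j_1)$ and $\Xi(v_2,j_2)$ share a hole. Then there are pins $(\delta_1,h_1)$ and $(\delta_2,h_2)$ with
\[
v_1+\delta_1=v_2+\delta_2,\qquad h_1+t_{j_1}=h_2+t_{j_2}.
\]
The two pins differ, since the positions do. Each of $h_1,h_2$ involves exactly one of the numbers $\xi_1,\xi_2,p_\eta$, and by the second equation it is the same one. So they are the two pins of some $\eta=(j,j',\delta)$, and we may assume that they come in the order listed in Step~3. Then $v_2=v_1+\delta$ and $t_{j_1}+t_{j'}=t_{j_2}+t_j$. Since $j\ne j'$, this forces $j_1=j$ and $j_2=j'$.

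Two positions therefore overlap exactly when the corresponding vertices are adjacent. The tilings are in bijection with the independent sets, and $t_{T''}(D(m+1))=Y_V(2m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pak}]
For membership, a nondeterministic machine repeatedly guesses the set of cells that forms the tile covering the first uncovered cell. This takes time polynomial in $N$, and each tiling arises from exactly one accepting computation.

For hardness, let $\Delta$ be the set of transitions of $\U$. Apply Theorems~\ref{thm:poly} and~\ref{thm:three} to $\U$, with $a=2^\alpha$ sufficiently large and at least $256(|\Delta|+1)$. Let $f$ be in $\SEXP$ or in $\SP$, and let $n=n(x)$ be given by Lemma~\ref{lem:univ}. The weights of $\U$ are $\pm1$, so
\[
0\le f(x)=f_\U(n)\le(|\Delta|+1)^n,\qquad\text{and hence}\qquad 8\cdot16^nf(x)<a^{n^2}.
\]
In all three identities the closed formula is divisible by $a^{n^2}=2^{\alpha n^2}$. For (1), take $N=Dn$, $j=0$ and $k=\alpha n^2$. For (3), take the same $j$ and $k$, with $N=D(n/2+1)$. For (2), take $N=Dn$, $j=4n+\log_2|G|$ and $k=\alpha n^2-j$. These values can be computed in polynomial time, in binary or in unary as required.
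\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capture}]
In (1), the ``only if'' direction is Lemma~\ref{lem:univ} together with Theorem~\ref{thm:poly}(i). Conversely, $t_T(Dn)$ and $a^{n^2}b^{n(n-1)}$ both count accepting computations of machines that run in time polynomial in $n$. So their difference lies in the stated class.

For (2), the number $a$ is even, so $t_T(Dn(x))\equiv f(x)\pmod 2$. Membership in $\oplus\mathsf{EXP}$ follows from $t_T\in\SEXP$. Finally, (3) follows from the $\SP$-completeness of $t_T$.
\end{proof}

\end{document}
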